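\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{mathptmx}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Mon}{\operatorname{Mon}}
\newcommand{\Proj}{\mathcal{P}(\mathbb{S},\mathbb{M})}
\newcommand{\Source}{\mathcal{P}^\circ(\mathbb{S},\mathbb{M},(\lambda_i))}
\newcommand{\Target}{\bar{\mathcal{R}}^*(\mathbb{S},\mathbb{M},(\lambda_i))}

\begin{document}

\title{Meromorphic Projective Structures\\ and the Derivative of the Developing Map}
\author{Claude}
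\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The monodromy of a meromorphic projective structure consists of a representation in $\operatorname{PGL}(2,\C)$ and of Stokes data. S\'erandour proved that the monodromy map is a local biholomorphism when the residues are fixed and no singularity is apparent. We give a short proof of this theorem. If the monodromy is stationary along a deformation, then the derivative of the developing map is a single-valued vector field. An elementary estimate shows that this field vanishes at the poles, so the deformation is trivial to first order. Neither isomonodromic deformations nor grafting are needed.
\end{abstract}

\tableofcontents

\section{Introduction}

A complex projective structure is an atlas on a surface, with values in $\PP$ and with M\"obius transition maps. Analytic continuation turns one of its charts into a developing map $f$, which is equivariant under a representation $\rho$ of the fundamental group in $G=\operatorname{PGL}(2,\C)$. On a closed surface of genus at least $2$, the conjugacy class of $\rho$ determines the marked structure locally, as Hejhal showed \cite{Hejhal}. Earle and Hubbard then proved that the monodromy map is a local biholomorphism \cite{Earle,Hubbard}.

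In a local coordinate, the charts are quotients of solutions of an equation $y''=Qy$. The structure is called meromorphic when $Q$ is allowed to have poles, and poles of order at least $3$ add Stokes data to the monodromy. Fix a marked bordered surface $(\mathbb{S},\mathbb{M})$, which records the genus $g$ and the types of the poles, and fix a residue $\lambda_i$ at each pole. Let $\Source$ be the space of marked structures with these residues and no apparent singularity, and let $\Target$ be the corresponding smooth wild character variety. This article gives a short proof of the main result of S\'erandour \cite{Ser}.

\paragraph{Theorem \ref{thm:main}}
\emph{Suppose that $|\mathbb{M}|\geq3$ in genus $0$, and that $|\mathbb{M}|\geq1$ in genus $1$. Then}
\[\Mon:\Source\longrightarrow\Target\]
\emph{is a local biholomorphism.}

\paragraph{Earlier proofs.}
S\'erandour builds a family of opers in their minimal birational models and maps it to a family of Riccati foliations, obtained from Inaba's moduli space \cite{Inaba} and Heu's universal isomonodromic deformations \cite{Heu}. He then retracts one oper onto another along the isomonodromic flow. Ghosh and Gupta \cite{GG}, extending Gupta and Mj \cite{GM}, proved a theorem in which the residues vary and apparent singularities are allowed, thereby answering a question of Allegretti and Bridgeland \cite{AB}. They first establish a grafting theorem for meromorphic structures, then apply a relative Ehresmann--Thurston principle. Both proofs compare two nearby structures by topological means.

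\paragraph{Ingredients of the proof.}
We compute the kernel of the differential instead. Let $f_t$ be a family of developing maps whose monodromy, Stokes data included, is stationary at $t=0$. Then $v=\dot f/f'$ is single-valued. In a sector at a pole of order $n\geq3$, we may take $f_t$ to be the quotient of two subdominant solutions. The Liouville--Green approximation gives
\[\dot f/f=O(|x|^{1-n/2})\qquad\text{and}\qquad f/f'=O(|x|^{n/2}),\]
whence $v=O(|x|)$. At a pole of order at most $2$, the same bound is read off a Laurent series. So $v$ trivializes the deformation to first order, and a dimension count ends the proof.

Apart from textbook facts, we take from the literature only the constructions of the two manifolds in the statement, recalled in Sections \ref{sec:moduli} and \ref{sec:wild}. The holomorphy of $\Mon$ comes out of the proof. The intermediate Theorem \ref{thm:framed} allows varying residues and apparent singularities, as \cite{GG} does.

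\paragraph{Origin of the ideas.}
Differentiating the developing map is the classical approach in the case without poles \cite{Earle,Hubbard}. Infinitesimal methods were applied to certain regular singularities by Luo \cite{Luo} and by Biswas, Dumitrescu, Heller and Pauly \cite{BDHP}. For one irregular pole on the sphere, the theorem goes back to Sibuya and Bakken \cite{Sibuya,Bakken}. The argument closest to ours at such a pole is Alley's \cite{Alley}, for cyclic opers on the sphere. It combines a degree count with the observation of Jimbo, Miwa and Ueno \cite{JMU} that stationary Stokes data make the variation of a fundamental solution meromorphic. The encoding of Stokes data by a framing is that of \cite{FG,AB}. Our contribution is the direct treatment of all types of poles in Section \ref{sec:derivative}, and the resulting proof in every genus.

\paragraph{Structure of the paper.}
Section \ref{sec:structures} introduces the structures and their framed monodromy. Section \ref{sec:derivative} shows that the differential of the framed monodromy is injective. In Section \ref{sec:inverse} we deduce the main theorem.

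\section{Meromorphic projective structures and framings}\label{sec:structures}

This section fixes the notation and recalls the classical local theory, in the form with parameters that we need. We assume throughout that $(\mathbb{S},\mathbb{M})$ satisfies the hypothesis of the main theorem.

\subsection{The moduli space and the residues}\label{sec:moduli}

Let $P$ be a meromorphic projective structure on a compact curve $C$ of genus $g$, with poles $p_1,\dots,p_d$ of orders $n_1,\dots,n_d$. In a coordinate $x$, its charts are the quotients of independent solutions of
\begin{equation}\label{eq:ode}
y''=Q(x)\,y,
\end{equation}
that is, the functions with Schwarzian derivative $-2Q$. A pole is \emph{regular} if $n_i\leq2$ and \emph{irregular} otherwise. A regular pole is \emph{apparent} if its local monodromy is trivial. Put
\[k_i=\max(0,n_i-2),\qquad m_i=\lceil n_i/2\rceil,\qquad D=\sum m_ip_i.\]
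The surface $(\mathbb{S},\mathbb{M})$ has an interior marked point for each regular pole, and a boundary circle with $k_i$ marked points for each irregular one. Since $\deg D\leq2$ implies $|\mathbb{M}|\leq2$, our hypothesis gives
\begin{equation}\label{eq:degree}
2g-2+\deg D>0.
\end{equation}

The marked structures of this type form a complex manifold $\Proj$ of dimension
\[N=6g-6+\sum(k_i+3),\]
which locally carries a tautological holomorphic family \cite[Prop.~8.2]{AB} (see \cite{Hubbard} if $d=0$). Its charts are of one of two kinds.
\begin{itemize}
\item[(a)] If $2g-2+d>0$, it is locally an open subset of an affine bundle over the Teichm\"uller space $\mathcal{T}$ of $d$-pointed curves. The fiber consists of the structures with poles of order at most $k_i+2$ at the $p_i$.
\item[(b)] Otherwise $C=\PP$, $d\in\{1,2\}$, and some pole $p_1$ is irregular. Put $p_1$ at $z=\infty$, and $p_2$ at $z=0$ if $d=2$. An affine change of $z$ makes the Laurent polynomial $Q=z^{n_1-4}+\cdots$ monic. If $d=1$, then $n_1\geq5$ and we also cancel the term in $z^{n_1-5}$. The other coefficients are local coordinates.
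\end{itemize}

\paragraph{Residues.}
The \emph{residue} $\lambda_i$ is the difference of the two formal exponents at $p_i$. It is defined up to sign.\footnote{It is written $\lambda^{(i)}_{-1}$ in \cite{Ser}. Normalizing it by another constant factor does not change the level sets.} In a coordinate centered at $p_i$, it is given by
\[Q=\frac{\lambda_i^2-1}{4x^2}+O(x^{-1})\ \text{ if }k_i=0,\qquad \lambda_i=2\operatorname{res}_0\sqrt{Q}\,dx\ \text{ if $k_i>0$ is even},\]
and $\lambda_i=0$ if $k_i$ is odd. In the second case we choose a local branch of the square root. The space $\Source$ is the set of structures without apparent singularity, an open condition, whose residues have prescribed values. A sign is also chosen for each of these values.

The next lemma is a standard use of the Riemann--Roch theorem (compare \cite{AB,Ser}).

\begin{lem}\label{lem:residues}
The functions $\lambda_i^2$ (for $k_i=0$) and $\lambda_i$ (for $k_i>0$ even) have independent differentials on $\Proj$, even when the pointed curve is kept fixed. Their common level sets have dimension $6g-6+2\deg D$.
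\end{lem}

\begin{proof}
Let $K$ be the canonical bundle. By \eqref{eq:degree} we have $H^1(C,K^2(D))=0$. So for each $i$ there is $\psi\,dx^2\in H^0(C,K^2(D+p_i))$ with a pole of order exactly $m_i+1$ at $p_i$. If $k_i$ is even, then $m_i+1\leq k_i+2$, and $Q+\varepsilon\psi$ is a deformation in $\Proj$. The derivative of the function attached to $p_j$ is $4\lim x^2\psi$ if $p_j$ is regular, and $\operatorname{res}\psi Q^{-1/2}dx$ otherwise. It is non-zero exactly when $j=i$. Finally, each pole contributes $2m_i$ to the dimension of a level set: this is $k_i+2$ for even $k_i$, and $k_i+3$ for odd $k_i$.
\end{proof}

\paragraph{The parameter space $U$.}
Fix $P_0\in\Proj$ and signs for its residues. If the residue at a regular pole is an integer, we take it non-negative. This is no loss in the main theorem: the local monodromy is then parabolic, and the sign plays no role.

Choose local coordinates at $P_0$ which include the functions of Lemma \ref{lem:residues} and, in case (a), coordinates on $\mathcal{T}$. Then replace each coordinate $\lambda_i^2$ by $\lambda_i$, passing to a branched double cover if $\lambda_i(P_0)=0$. After a translation, we obtain a small polydisc $U\subset\C^N$ parametrizing a holomorphic family of structures, with $P_0$ at the origin. Let $U_\lambda\subset U$ be the linear slice on which all residues are constant. If $P_0$ has no apparent singularity, then $U_\lambda$ is a neighborhood of $P_0$ in $\Source$.

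\subsection{Solutions near a pole}\label{sec:local}

Let $f=y_1/y_2$ be a developing map. To a non-zero solution $y=c_1y_1+c_2y_2$ we attach the point $a(y)=-c_2/c_1\in\PP$. This identifies the lines of solutions with $\PP$, compatibly with the action of $G$ on $f$. We will use two formulas, in which $c$ is a non-zero constant:
\begin{equation}\label{eq:normal}
f=c\,y/\tilde y\ \text{ if }a(y)=0\text{ and }a(\tilde y)=\infty,\qquad f'=c/y^2\ \text{ if }a(y)=\infty.
\end{equation}
In the rest of this subsection, $Q=Q_t$ depends holomorphically on a parameter $t$ near $0$, the pole is at $x=0$, and we work on the universal cover of a punctured disc.

\paragraph{Regular poles.}
If the residue $\lambda$ is not a negative integer, the method of Frobenius gives a solution
\[y_t=x^{(1+\lambda)/2}(1+O(x)),\]
whose second factor is holomorphic in $(t,x)$. The \emph{framing} of the pole is the point $a(y_t)$. If it is at $\infty$, then by \eqref{eq:normal}
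\begin{equation}\label{eq:frobenius}
f_t'=x^{-1-\lambda}\,\eta_t(x),\qquad\text{with $\eta$ holomorphic in $(t,x)$ and non-vanishing.}
\end{equation}
The local monodromy is then of the form $f\mapsto e^{-2\pi\ii\lambda}f+\text{const}$. In particular it fixes the framing, and these two data determine $e^{2\pi\ii\lambda}$ holomorphically.

\paragraph{Irregular poles.}
Suppose that the order $n\geq3$ is constant. Let $\Phi_t$ be the termwise primitive of $\sqrt{Q_t}$, and let $\zeta=\text{const}\cdot x^{1-n/2}$ be the leading term of $\Phi_0$. The \emph{Stokes rays} are those on which $\zeta$ is real. There are $n-2$ of them in each turn. Let $\Sigma$ be the closed sector between two consecutive rays, and choose the square root so that $\operatorname{Im}\zeta\geq0$ on $\Sigma$.

The following is the Liouville--Green approximation \cite[Chap.~6]{Olver}. We include its usual proof, because the dependence on $t$ matters.

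\begin{lem}\label{lem:LG}
There are solutions $y_t^\pm$ of \eqref{eq:ode}, holomorphic in $t$, such that
\[y_t^\pm=Q_t^{-1/4}e^{\pm\Phi_t}\,(1+o(1))\]
as $x\to0$ in $\Sigma$, uniformly for small $t$.
\end{lem}

\begin{proof}
The function $Q^{-1/4}e^{-\Phi}$ solves $y''=(Q+R)y$, where $R=Q^{1/4}(Q^{-1/4})''=O(x^{-2})$. Use $\zeta$ as the variable, and put $\omega=RQ^{-1/2}dx=O(|\zeta|^{-2})\,d\zeta$. By variation of constants, $Q^{-1/4}e^{-\Phi}w$ solves \eqref{eq:ode} as soon as $w$ is a bounded holomorphic solution of
\[w(\zeta)=1+\frac12\int_\infty^\zeta\left(1-e^{2\Phi(\zeta)-2\Phi(\zeta')}\right)w(\zeta')\,\omega(\zeta').\]
We integrate along the ray $\zeta+e^{\ii\pi/4}\mathbb{R}_+$, for $\zeta$ in the domain $\ii r+\{-\pi/8<\arg\zeta<9\pi/8\}$, with $r$ large. This domain contains the rays issued from its points, lies in $\{|\zeta|\geq r/2\}$, and contains all points of $\Sigma$ close to the pole.

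For small $t$, the derivative $d\Phi_t/d\zeta$ is close to $1$. So $\operatorname{Re}\Phi_t$ increases along each ray as one moves away from $\zeta$, and the kernel is bounded by $2$. Moreover $\int|\omega|=O(1/|\zeta|)$ along the ray. The integral operator therefore has norm $O(1/r)$ on bounded holomorphic functions of $(t,\zeta)$. For large $r$ the equation has a solution, and $w=1+O(1/|\zeta|)$. This gives $y^-$. For $y^+$, change the sign of $\Phi$ and use the direction $e^{3\ii\pi/4}$.
\end{proof}

On each of the two rays bounding $\Sigma$, one of $y_t^\pm$ decays exponentially and the other grows. Thus each Stokes ray carries a single line of decaying, or \emph{subdominant}, solutions. Number the rays counterclockwise, and let $a_j(t)\in\PP$, $j\in\mathbb{Z}$, be the points attached to these lines. They form the \emph{framing} of the pole. They are holomorphic in $t$ if $f_t$ is, and $a_j\neq a_{j+1}$. The local monodromy sends $a_j$ to $a_{j+n-2}$.

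\subsection{Framed representations}

Choose standard generators $\gamma_i,\alpha_j,\beta_j$ of the fundamental group of $C^*=C\smallsetminus\{p_1,\dots,p_d\}$, with relation $\prod\gamma_i\prod[\alpha_j,\beta_j]=1$. Write $M_i,A_j,B_j$ for their images under a representation. Put
\[Z_i=\{(M,a)\in G\times\PP:Ma=a\}\ \text{ if }k_i=0,\qquad Z_i=G\times(\PP)^{k_i}\ \text{ if }k_i>0.\]
In both cases $Z_i$ is a manifold of dimension $k_i+3$. Define
\[\mu:Z=Z_1\times\cdots\times Z_d\times G^{2g}\longrightarrow G,\qquad \mu=\prod M_i\prod[A_j,B_j].\]
Then $\dim Z=N+6$. The points of $\mathcal{Z}=\mu^{-1}(1)$ are the \emph{framed representations}. The group $G$ acts on them, by conjugation on the matrices and by M\"obius transformations on the points.

Let $\mathcal{C}^*\to U$ be our family of punctured curves. Choose a projective chart near a base point, holomorphically in $u\in U$, and continue it along the fibers. As $U$ is contractible, we get a holomorphic map $f$ from the universal cover of $\mathcal{C}^*$ to $\PP$, which is a developing map on each fiber. Its monodromy and its framings, of which we retain $k_i$ consecutive points at an irregular pole, define a holomorphic map $h:U\to\mathcal{Z}$. Set
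\[\Psi:G\times U\longrightarrow\mathcal{Z}\subset Z,\qquad\Psi(T,u)=T\cdot h(u).\]
This is the framed monodromy of the developing map $T\circ f$.

\section{The derivative of the developing map}\label{sec:derivative}

We now show that $\Psi$ is an immersion. The parameter $t$ ranges over a disc, and a dot denotes $\partial/\partial t$ at $t=0$. A quantity is \emph{stationary} if this derivative vanishes. For a holomorphic family $f_t$ of developing maps, put
\[v=\dot f/f_0'.\]
Since $f_0$ is a local biholomorphism to $\PP$, the function $v$ is holomorphic, even where $f_0=\infty$. It does not change if $f_t$ is replaced by $T_t\circ f_t$, with $T_t\in G$ stationary.

\subsection{Near a pole}

\begin{lem}\label{lem:key}
Consider a family with a pole at $x=0$, either irregular of constant order, or regular with a constant residue which is not a negative integer. If $v$ is single-valued on a punctured disc and the framing is stationary, then $v$ extends holomorphically and $v(0)=0$.
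\end{lem}

\begin{proof}
Suppose first that the pole is irregular, of order $n$. Take $\Sigma$ and $y_t^\pm$ as in Lemma \ref{lem:LG}. The points $a(y_t^-)$ and $a(y_t^+)$ are distinct and stationary, so a stationary $T_t$ sends them to $0$ and $\infty$. By \eqref{eq:normal}, we may thus assume that
\[f_t=c(t)\,\frac{y_t^-}{y_t^+}=c(t)\,e^{-2\Phi_t}\,(1+o(1))\]
on $\Sigma$, uniformly in $t$. Hence $f_t$ has a logarithm which is holomorphic in $t$ and uniformly $O(|x|^{1-n/2})$. Cauchy's estimate in the variable $t$ gives
\[\dot f/f_0=O(|x|^{1-n/2}).\]
On the other hand, the Wronskian of $y_0^-$ and $y_0^+$ is a non-zero constant, so
\[f_0/f_0'=\text{const}\cdot y_0^-y_0^+=O(|x|^{n/2}).\]
Multiplying, we find $v=O(|x|)$ on $\Sigma$. Since $n-2$ such sectors cover a punctured disc, Riemann's extension theorem applies.

Suppose now that the pole is regular. A stationary $T_t$ sends the framing to $\infty$, so we may assume \eqref{eq:frobenius}. Differentiating $vf_0'=\dot f$ with respect to $x$ gives
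\[\left(x^{-1-\lambda}\,v\eta_0\right)'=x^{-1-\lambda}\,\dot\eta.\]
In terms of the Laurent series $v\eta_0=\sum_{l\in\mathbb{Z}}c_lx^l$, this reads $\sum(l-1-\lambda)\,c_l\,x^{l-1}=\dot\eta$. The right-hand side is holomorphic, and $l-1-\lambda\neq0$ for $l\leq0$. So $c_l=0$ for all $l\leq0$.
\end{proof}

\subsection{On the whole curve}

\begin{prop}\label{prop:immersion}
The differential of $\Psi:G\times U\to Z$ at $(1,0)$ is injective.
\end{prop}

\begin{proof}
Let $(X,\xi)$ be in the kernel. Restrict the family to the disc $u=t\xi$, and let $f_t$ be the developing map over $t\xi$, composed with $\exp(tX)$. Its monodromy representation and all its framings are stationary. By Section \ref{sec:local}, so are the residues at the regular poles. As these are coordinates on $U$, they are constant on the disc.

Along the central fiber of the universal cover, consider the holomorphic vector field $V$ on the total space which lifts $\partial_t$ and annihilates the map $(t,x)\mapsto f_t(x)$. In coordinates,
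\[V=\partial_t-v\,\partial_x.\]
We have $f_t\circ\gamma=\rho_t(\gamma)\circ f_t$ with $\rho_t(\gamma)$ stationary. So every deck transformation $\gamma$ preserves $V$, and $V$ descends to a field along $C^*$. Near a pole, take coordinates in which $p_i(t)$ is $\{x=0\}$. By Lemma \ref{lem:key}, $V$ extends to a holomorphic lift of $\partial_t$ along the whole of $C$, tangent to the sections $p_i(t)$.

Consider case (a). The obstruction to the existence of such a lift is the Kodaira--Spencer class in $H^1(C,TC(-\sum p_i))$, which therefore vanishes. For the Teichm\"uller family the Kodaira--Spencer map is an isomorphism \cite[Chaps.~XI and XV]{ACG}, so $\xi$ projects to zero in $\mathcal{T}$. By our choice of coordinates, the pointed curve is constant on the disc. Now $v\,\partial_x$ is a global vector field on $C$ which vanishes at the $p_i$. Since $2g-2+d>0$, we get $v=0$.

In case (b) the pointed curve is constant from the start. So $v=c_1z+c_0$, with $c_0=0$ if $d=2$. From $\dot f=vf_0'$ and the chain rule for the Schwarzian derivative, we obtain
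\[\dot Q=vQ_0'+2v'Q_0.\]
The coefficient of $z^{n_1-4}$ gives $(n_1-2)c_1=0$. If $d=1$, that of $z^{n_1-5}$ then gives $(n_1-4)c_0=0$. Again $v=0$.

In both cases the curve is fixed and $\dot f=0$, hence $\dot Q=0$. So $\xi$ projects to zero in $\Proj$. As the residues at the regular poles are constant on the disc, $\xi=0$. Then $f_t=\exp(tX)\circ f_0$, and $\dot f=0$ forces $X=0$.
\end{proof}

\section{The monodromy map has a local inverse}\label{sec:inverse}

It remains to count dimensions. We do so first for framed representations, and then pass to the wild character variety.

\subsection{The framed monodromy}

\begin{thm}\label{thm:framed}
The space $\mathcal{Z}$ is smooth at $h(0)$, and $\Psi$ is a biholomorphism from a neighborhood of $(1,0)$ in $G\times U$ onto a neighborhood of $h(0)$ in $\mathcal{Z}$.
\end{thm}

\begin{proof}
It suffices to show that $\mu$ is a submersion at $h(0)$. Indeed, $\mathcal{Z}$ is then smooth of dimension $N+3=\dim(G\times U)$, and Proposition \ref{prop:immersion} applies. If some pole is irregular, this is clear, because the corresponding $M_i$ varies freely.

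Otherwise we use the classical computation of \cite{Goldman}. Let $X$, in the Lie algebra $\mathfrak{g}$ of $G$, be orthogonal to the image of $d\mu$ for the Killing form. Go through the factors $F=M_1,\dots,M_d,[A_1,B_1],\dots,[A_g,B_g]$ of $\mu$ in order. If $X$ is fixed by the factors preceding $F$, then it is orthogonal to the image of $dF\,F^{-1}$.
\begin{itemize}
\item For $F=M_i$, this image contains $(1-\Ad_{M_i})\mathfrak{g}$ and the Lie algebra $\mathfrak{b}$ of the stabilizer of the framing point. So $X$ is fixed by $M_i$ and lies in $\mathfrak{b}^\perp\subset\mathfrak{b}$.
\item For $F=[A,B]$, it contains $\Ad_A(1-\Ad_B)\mathfrak{g}$ and $\Ad_{AB}(1-\Ad_A^{-1})\mathfrak{g}$. So $\Ad_A^{-1}X$ is fixed by $B$, then by $A$. Thus $X$ is fixed by both.
\end{itemize}
By induction, $\exp(tX)$ fixes $h(0)$. Hence $(X,0)\in\ker d\Psi$, and $X=0$ by Proposition \ref{prop:immersion}.
\end{proof}

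\subsection{The wild character variety}\label{sec:wild}

We recall how the target of $\Mon$ is defined in \cite{Ser}. Fix a pointed curve and formal data with residues $(\lambda_i)$. By Inaba's theorem \cite[Thm.~3.1]{Inaba}, the stable parabolic connections of rank $2$ with polar divisor $D$ and these formal data form a manifold of dimension $8g-6+2\deg D$, which locally carries a universal family.

One fixes the trace connection, which ranges over a space of dimension $2g$. One then discards the connections with a projectively apparent singularity, and those fixed by a non-trivial twist by a square root of the trivial connection. Finally one divides by the finite group of these twists. The irregular Riemann--Hilbert correspondence identifies the resulting manifold with a set of generalized monodromy data, and this is $\Target$. We use only the following consequence of this definition.
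\begin{itemize}
\item[(R)] Each point of $\Target$ has a connected neighborhood $W$, of dimension at least $6g-6+2\deg D$, over which there is a holomorphic family of connections with the fixed formal data and no projectively apparent singularity. The connection over $b\in W$ has generalized monodromy $b$.
\end{itemize}

\begin{rmk}
The statement of the theorem presupposes that the monodromy of a structure $P$ belongs to this set. For completeness, here is the reason, following \cite{Ser}. The connection attached to $P$ is given near $p_i$ by the system satisfied by $(y,x^{m_i}y')$. Its bundle $E$ has a non-invariant line subbundle $L\simeq(E/L)\otimes K(D)$. An invariant line subbundle $F$ maps non-trivially to $E/L$, so $\deg E-2\deg F\geq2g-2+\deg D\geq1$. This is stability for small weights. Moreover $L$ is the only line subbundle of degree greater than $\frac12\deg E$. An isomorphism with a twist must preserve it, so the twist is trivial.
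\end{rmk}

A connection as in (R) also has a framed representation. The framing consists of the subdominant lines at the irregular poles and, at each regular pole, of the eigenline of the local monodromy selected by the sign of $\lambda_i$ (the only one if $\lambda_i\in\mathbb{Z}$). The first part of the next lemma is the rank $2$ case of the usual dictionary between Stokes matrices and Stokes filtrations \cite{Boalch}.

\begin{lem}\label{lem:dictionary}
\emph{(i)} For a connection as in \emph{(R)}, or a structure without apparent singularity, the generalized monodromy data and the conjugacy class of the framed representation determine each other. In particular, the latter determines the formal monodromies, hence the numbers $e^{2\pi\ii\lambda_i}$.

\emph{(ii)} If $W$ is small, the framed representations of the family in \emph{(R)} are given by a holomorphic map $s:W\to\mathcal{Z}$.
\end{lem}

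\begin{proof}
(i) The monodromy matrices, links, Stokes matrices and formal monodromies compare a basis of solutions at the base point, the canonical bases at the poles, and their continuations along loops. They are taken projectively, and modulo the choice of the first basis and of the formal bases.

At an irregular pole, the canonical bases are the pairs $(y_j,y_{j+1})$ of subdominant solutions, normalized by their asymptotics. So they determine the framing. Conversely, $y_{j-1}$ and $y_{j+1}$ have the same asymptotics on the $j$-th ray, which means that $y_{j+1}-y_{j-1}\in\C y_j$. Hence the lines $\C y_j$ determine all the $y_j$ once $y_0$ and $y_1$ are chosen on their lines. That choice is the choice of a formal basis.

At a non-apparent regular pole, the canonical basis is a Jordan basis of the local monodromy whose first vector spans the framing. Modulo the centralizer of the Jordan form, it is determined by the local monodromy and the framing.

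(ii) Take a basis of solutions at the base point which is holomorphic in $b$. The monodromy matrices are then holomorphic. At a regular pole, the linear local monodromy has constant eigenvalues and is never scalar, so its eigenlines are holomorphic.

At an irregular pole, a local twist puts the system in the form $Y'=x^{-m_i}\Omega Y$, with $\Omega$ holomorphic and trace-free. After a constant change of frame, $\Omega_{12}(0)\neq0$. Then $y=(x^{-m_i}\Omega_{12})^{-1/2}Y_1$ solves \eqref{eq:ode} with $Q=-x^{-2m_i}\det\Omega+O(x^{-m_i})$, which has a pole of order $n_i$. By Lemma \ref{lem:LG}, the subdominant lines are holomorphic.
\end{proof}

\subsection{Proof of the main theorem}

\begin{thm}\label{thm:main}
Suppose that $|\mathbb{M}|\geq3$ in genus $0$, and that $|\mathbb{M}|\geq1$ in genus $1$. Then
\[\Mon:\Source\longrightarrow\Target\]
is a local biholomorphism.
\end{thm}

\begin{proof}
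Let $P_0$ be a point of the source and let $b_0=\Mon(P_0)$. Take $U$ as in Section \ref{sec:moduli}, small enough that no apparent singularity occurs. Take a neighborhood $W$ of $b_0$ and a map $s$ as in Lemma \ref{lem:dictionary}. After a conjugation, $s(b_0)=h(0)$. By Theorem \ref{thm:framed}, we can shrink $W$ and write
\[s(b)=T(b)\cdot h(\sigma(b)),\]
where $T:W\to G$ and $\sigma:W\to U$ are holomorphic and $\sigma(b_0)=0$.

By Lemma \ref{lem:dictionary}, the structure $\sigma(b)$ has generalized monodromy $b$. In particular, each $e^{2\pi\ii\lambda_i}$ is constant along $\sigma$. As $W$ is connected, $\sigma$ takes its values in $U_\lambda$, and
\[\Mon\circ\,\sigma=\operatorname{id}_W.\]
So $\sigma:W\to U_\lambda$ is holomorphic and injective, while $\dim W\geq\dim U_\lambda$ by (R) and Lemma~\ref{lem:residues}. An injective holomorphic map cannot lower the dimension, and between manifolds of equal dimension it is a biholomorphism onto an open set \cite[Chap.~0]{GH}. Thus $\sigma(W)$ is an open neighborhood of $P_0$, on which $\Mon=\sigma^{-1}$ is a biholomorphism onto $W$.
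\end{proof}

\end{document}
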